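\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\IC}{IC}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
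\newcommand{\z}{\mathfrak z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}

\title[Symplectic distinction for $\GL_n(\HH)$]
{Symplectic distinction for quaternionic $\GL_n(\HH)$:\\ the full admissible dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH$ be Hamilton's quaternions, let $G_n=\GL_n(\HH)$, and let $H_n$ be
the group $\Sp(p,q)$, $p+q=n$, of maximal Witt index. We determine all
irreducible admissible representations of $G_n$ with an $H_n$-period, at
every infinitesimal character. The answer is a parity condition on the
Young tableau of the annihilator, and it can be computed from the Langlands
parameter. For every signature $(p,q)$ we also classify the distinguished
unitary representations and the distinguished representations with regular
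infinitesimal character.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be Hamilton's quaternions and put $G_n=\GL_n(\HH)$. For $p+q=n$,
let $H_{p,q}=\Sp(p,q)\subset G_n$ be the isometry group of the Hermitian
form $\operatorname{diag}(1_p,-1_q)$, and set
\[
 H_n=H_{\lceil n/2\rceil,\lfloor n/2\rfloor}.
\]
This group is conjugate to the isometry group of the anti-diagonal form.
Thus $(G_n,H_n)$ is the pair $(\GL_n(D),\Sp_n(D))$ of
\cite{Verma2018,Verma2026} at a real place where $D$ ramifies. A
Casselman--Wallach representation of $G_n$ is called
$H_{p,q}$-distinguished if it has a nonzero continuous $H_{p,q}$-invariant
linear form.

For the split $p$-adic pair $(\GL_{2n},\Sp_{2n})$, the subject goes back to
Heumos and Rallis \cite{HR}. Unitary representations were treated by Offen
and Sayag \cite{OS}, and ladder representations by Mitra, Offen and Sayag
\cite{MOS}. Over $\R$ and $\C$, the split unitary case is settled in
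\cite{GOSS,AOS}. For a $p$-adic quaternion algebra, Prasad's conjecture on
discrete series is proved in \cite{MSSS} in odd residue characteristic.
Sharma and Verma \cite{SV} studied ladder representations, and Verma
\cite{Verma2026} recently classified the tempered distinguished
representations. He names the classification of all irreducible
distinguished representations as the general goal, and the unitary dual as
the next case. We solve both problems at the real place.

A \emph{segment} is a set $[j,l]=\{j,j+1,\dots,l\}\subset\C$. A finite
multiset of segments is \emph{even} if all its members have even length.

\begin{definition}\label{def:even}
Let $w$ be a word with letters in $\C$. Build a multiset of segments
$\z(w)$ by reading $w$ from right to left. Append each letter $l$ to a
longest segment ending at $l-1$; if there is none, begin a new segment
$\{l\}$. We call $w$ \emph{stably even} if it has even length and $\z(s)$
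is even for every suffix $s$ of even length, including $w$ itself.
\end{definition}

The annihilator of an irreducible representation $\pi$ of $G_n$ is a
primitive ideal of $U(\mathfrak{gl}_{2n})$. By Joseph's theorem it
corresponds to a family $T(\pi)$ of semistandard tableaux, one for each
coset of $\Z$ in $\C$, filled with the coordinates of the infinitesimal
character. Let $w(\pi)$ be the \emph{column word} of $T(\pi)$: read the
columns from left to right, each from bottom to top, one coset after
another. The order of the cosets plays no role.
Proposition~\ref{prop:dictionary} computes $T(\pi)$ from the Langlands
parameter.

\begin{theorem}\label{thm:main}
For an irreducible representation $\pi$ of $G_n$ the following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pi$ is $H_n$-distinguished;
\item $\pi$ is $H_{p,q}$-distinguished for some $p+q=n$;
\item $w(\pi)$ is stably even.
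\end{enumerate}
\end{theorem}

For $a-b\in\Z_{>0}$, let $\rho(a,b)$ be the irreducible representation of
$\HH^\times$ with infinitesimal character $(a,b)$. It has dimension $a-b$.
The irreducible representations of $G_n$ are the Langlands quotients
$L(\m)$, where $\m$ is a multiset of $n$ such pairs. We say that $\m$ is of
\emph{Speh type with $k$ blocks} if
\[
 \m=\sum_{j=1}^k\bigl((a_j,b_j)+(a_j-1,b_j-1)\bigr)
   +\sum_{j=1}^{n-2k}(c_j+1,c_j),\qquad a_j-b_j\ge2.
\]
For $a-b\ge2$ we also put
\[
 u(a,b;k)=L\bigl((a,b)+(a+1,b+1)+\dots+(a+k-1,b+k-1)\bigr).
\]
These are the twists of Speh representations. By Vogan's classification, in
the form given in \cite[\S1.2]{BR}, every irreducible unitary
representation is a product of such representations and of characters of
groups $G_m$.

\begin{theorem}\label{thm:signature}
Let $p+q=n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $L(\m)$ is $H_{p,q}$-distinguished, then $\m$ is of Speh type with
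at most $\min(p,q)$ blocks.
\item The converse holds if the infinitesimal character is regular.
\item Let
$\pi=\chi_1\times\dots\times\chi_s\times u(a_1,b_1;k_1)\times\dots\times
u(a_t,b_t;k_t)$ be irreducible and unitary, where the $\chi_j$ are
characters. Then $\pi$ is $H_{p,q}$-distinguished if and only if every
$k_j$ is even and $\sum_jk_j\le2\min(p,q)$.
\end{enumerate}
\end{theorem}

In particular, the tempered distinguished representations are the products
of unitary characters of $\HH^\times$. This is the real counterpart of the
theorem of \cite{Verma2026}. The converse of (i) fails at singular
infinitesimal character. For example, $\m=(4,3)+(3,1)+(2,0)$ is of Speh
type with one block. Its column word is $4\,3\,1\,0\,3\,2$, which gives
$\z=[0,1]+[2,4]+\{3\}$. So $L(\m)$ has no period of any signature.

The necessity of our condition is proved for all real forms at once. This
gives a transfer of symplectic periods to the quaternionic group.

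\begin{corollary}\label{cor:transfer}
Let $(G',H')$ be a real form of $(\GL_{2n},\Sp_{2n})$, such as
$(\GL_{2n}(\R),\Sp_{2n}(\R))$ or $(\mathrm U(n,n),\Sp_{2n}(\R))$. Let
$\pi'$ be an irreducible $H'$-distinguished representation of $G'$. Then
exactly one irreducible representation of $G_n$ has the same annihilator as
$\pi'$, and it is $H_n$-distinguished.
\end{corollary}

We do not compute multiplicities. Also, when $|p-q|>1$ and $\pi$ is
non-unitary with singular infinitesimal character,
Theorems~\ref{thm:main} and \ref{thm:signature} give only necessary
conditions for $H_{p,q}$-distinction.

The proof has three ingredients. First, translation functors carry periods
along certain edges of the crystal graph. Second, $\z(w(X))$ is even for
every simple module $X$ with an $\mathfrak{sp}_{2n}$-invariant form. This
quantizes the fact that the elementary divisors of an alternating matrix
come in pairs. We use the quantum minors by which Oshima \cite{Oshima}
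described annihilators of generalized Verma modules; for earlier
restrictions on the annihilators of distinguished modules, see \cite{GS}.
Third, at regular infinitesimal character we construct periods from real
cycles on a flag variety. The passage to the dual real form and to
hyperfunctions used there is due to Flensted-Jensen \cite{FJ} and
Oshima--Matsuki \cite{OM}.

Section~\ref{sec:prelim} sets up the translation functors, and
Section~\ref{sec:words} contains the combinatorics.
Section~\ref{sec:existence} constructs periods at regular infinitesimal
character. Section~\ref{sec:converse} proves the converse theorem, and
Section~\ref{sec:classification} completes the classification.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The symmetric pair}

Put $N=2n$, $V=\HH^n\simeq\C^N$, $\g=\mathfrak{gl}(V)$ and $K=H_{n,0}$. We
write $\h$ for a subalgebra of $\g$ conjugate to $\mathfrak{sp}_N$, usually
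the complexified Lie algebra of $H_{p,q}$. We identify representations with
their Harish-Chandra modules. Since $K$ is connected, the irreducible ones
are simple $\g$-modules.

By automatic continuity \cite{vdBD,BD}, every
$(\h,K\cap H_{p,q})$-invariant form on a Harish-Chandra module extends
continuously to its globalization. Hence $\pi$ is distinguished if and only
if $\Hom_\h(\pi,\C)\ne0$. Twisting by a complex power of the reduced norm
$\nu$ does not affect distinction.

The \emph{letters} of a simple $\g$-module are the $N$ coordinates of its
infinitesimal character. The symbol $\times$ denotes normalized parabolic
induction.

\subsection{The Langlands classification}

We follow \cite{BR}. The standard module of $\m$ is the product of the
$\rho(a,b)$, $(a,b)\in\m$, in weakly decreasing order of the exponent
$\operatorname{Re}(a+b)/2$. It has a unique irreducible quotient $L(\m)$.
This quotient is also the image of any nonzero map from the standard module
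to the product in the reverse order.

The sum $\mathcal R$ of the complexified Grothendieck groups of the $G_n$
is the polynomial ring in the variables $x_{ab}=x_{ba}=[\rho(a,b)]$. Put
$\|\m\|=\sum(\operatorname{Re}(a+b))^2$. By \cite[IV.4.13]{BW},
\begin{equation}\label{eq:triangular}
 [L(\m)]=x^{\m}+\sum_{\|\m'\|<\|\m\|}c_{\m'}x^{\m'},
\end{equation}
where each $\m'$ has the same letters as $\m$. In particular, if
$L(\m_1)\times L(\m_2)$ is irreducible, it equals $L(\m_1+\m_2)$.

\begin{lemma}\label{lem:products}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho(a,b)\times\rho(a',b')$ is irreducible unless $a-a'$ and $b-b'$
are nonzero integers of the same sign.
\item If no coset of $\Z$ contains letters of both $\m_1$ and $\m_2$, then
$L(\m_1)\times L(\m_2)$ is irreducible.
\item If $\pi_j$ is irreducible and $H_{p_j,q_j}$-distinguished for each
$j$, then $\pi_1\times\dots\times\pi_t$ is
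$H_{\sum p_j,\sum q_j}$-distinguished.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside the excluded case of (i), the two pairs lie in different cosets or
are nested. No parameter with the same letters then has smaller norm, so
\eqref{eq:triangular} applies.

In (ii), part (i) lets us interchange factors of $\m_1$ with factors of
$\m_2$. Hence $L(\m_1)\times L(\m_2)$ is a quotient of the standard module
of $\m_1+\m_2$ and a submodule of the reversed product. It is therefore
$L(\m_1+\m_2)$.

Part (iii) is the hereditary property given by the open orbit
\cite{BD,CD}; see \cite[Theorem~5.4]{MOY}. Over $\R$, that reference
assumes that the induced representation is irreducible for generic twists
of the $\pi_j$. This holds by (ii).
\end{proof}

\subsection{Words and primitive ideals}

Fix $i\in\C$. In a word $w$, regard each letter $i+1$ as an opening bracket
and each letter $i$ as a closing bracket, and match them. The unmatched
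letters form a subword $i^{\varphi_i(w)}(i+1)^{\eps_i(w)}$. The operator
$\tf_i$ changes the rightmost unmatched $i$ to $i+1$, and $\te_i$ changes
the leftmost unmatched $i+1$ to $i$. The result is $0$ if there is no such
letter. Put $\te_i^{\max}w=\te_i^{\eps_i(w)}w$. These operators respect
Knuth equivalence, and they preserve the set of column words of tableaux of
a given shape.

For $w\in\C^N$, let $S(w)$ be the simple $\g$-module of highest weight
$w-(\frac{N-1}2,\dots,\frac{1-N}2)$. By the theorems of Duflo and Joseph
\cite{Jantzen}, every primitive ideal is of the form $\Ann S(w)$. Two words
give the same ideal if and only if their subwords in each coset of $\Z$
have the same Robinson--Schensted insertion tableau. This defines $T(X)$
and its column word $w(X)$ for every simple $\g$-module $X$.

\subsection{Translation functors}

Let $\mathcal C$ be either category $\mathcal O$ or the category of
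Harish-Chandra modules for the identity component of a real form of
$\GL_N$. Put
\[
 \Omega=\sum_{a,b}e_{ab}\otimes e_{ba}+\frac{N-1}2.
\]
For $X\in\mathcal C$, let $F_iX\subset X\otimes V$ and
$E_iX\subset X\otimes V^*$ be the generalized eigenspaces of $\Omega$ with
eigenvalues $i$ and $-(i+1)$. On infinitesimal characters, $F_i$ changes a
letter $i$ to $i+1$, and $E_i$ does the reverse.

These functors form an $\mathfrak{sl}_2$-categorification
\cite[\S7.4]{CR}. The relations in the Grothendieck group pass from
$\mathcal O$ to $\mathcal C$, because projective functors are determined by
their effect on the classes of Verma modules \cite{BG}. For simple $X$, let
$\eps_i(X)$ be the largest $r$ with $E_i^rX\ne0$. We use the following
result \cite[Proposition~5.20]{CR}.

\begin{quote}
If $r=\eps_i(X)>0$, then $E_iX$ has a simple head $\te_iX$, and
$\eps_i(\te_iX)=r-1$. This factor has multiplicity $r$, and every other
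composition factor has $\eps_i<r-1$.
\end{quote}

The same holds for $F_i$, with $\varphi_i$ and $\tf_i$ in place of $\eps_i$
and $\te_i$. The partial maps $\te_i$ and $\tf_i$ are inverse to each
other. In $\mathcal O$ one has $\te_iS(w)=S(\te_iw)$ and
$\tf_iS(w)=S(\tf_iw)$; see \cite[Chapter~4]{BK}.

\begin{lemma}[{Compare \cite[\S3]{CM}}]\label{lem:crystal}
For simple $X\in\mathcal C$ we have $w(\te_iX)=\te_iw(X)$ and
$w(\tf_iX)=\tf_iw(X)$.
\end{lemma}

\begin{proof}
The projection of $X\otimes V^*$ onto $E_iX$ is a polynomial in $\Omega$.
Hence $\Ann X\subset\Ann Y$ implies $\Ann E_iX\subset\Ann E_iY$, and so
$\eps_i(X)\ge\eps_i(Y)$.

Take $Y=S(w(X))$. Then $\eps_i(X)=\eps_i(Y)=r$, and we may assume $r>0$.
The prime ideal $\Ann\te_iX$ contains $\Ann E_iY$, so it contains
$\Ann Y'$ for a composition factor $Y'$ of $E_iY$. Then
$\eps_i(Y')\ge r-1$, which forces $Y'=\te_iY$. By symmetry,
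$\Ann\te_iX=\Ann\te_iY$. The proof for $\tf_i$ is the same.
\end{proof}

\begin{lemma}[Descent of periods]\label{lem:descent}
Let $X\in\mathcal C$ be simple with $\Hom_\h(X,\C)\ne0$. Suppose that
$\eps_i(X)>0$ and $\eps_{i+1}(\te_iX)\le1$. Then $\te_{i+1}\te_iX$ is
nonzero and has a nonzero $\h$-invariant form.
\end{lemma}

\begin{proof}
We first show that, for every $Y\in\mathcal C$,
\begin{equation}\label{eq:shift}
 \Hom_\h(F_iY,\C)\simeq\Hom_\h(E_{i+1}Y,\C).
\end{equation}
Identify $V$ with $V^*$ by the symplectic form of $\h$. The two actions of
$\h$ then agree, and the two actions of $\h^\perp$ are opposite. Let
$\Omega'$ be the operator on $Y\otimes V$ that comes from $Y\otimes V^*$.
If $(y_s)$ and $(y^s)$ are dual bases of $\h$ for the trace form, then
\[
 \Omega+\Omega'=2\sum_sy_s\otimes y^s+N-1.
\]
The operator $\sum y_sy^s$ acts on $V$ by $\dim\h/N=(N+1)/2$. Thus every
$\h$-invariant form $\ell$ on $Y\otimes V$ satisfies
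$\ell\circ(\Omega+\Omega')=-2\ell$. The eigenvalue $i$ of $\Omega$
corresponds to the eigenvalue $-(i+2)$ of $\Omega'$, which proves
\eqref{eq:shift}.

Now take $Y=\te_iX$. Then $X$ is a quotient of $F_iY$, so both sides of
\eqref{eq:shift} are nonzero. Hence $\eps_{i+1}(Y)=1$, and therefore
$E_{i+1}Y=\te_{i+1}Y$.
\end{proof}

\subsection{The tableau of a Langlands quotient}

Given $\m$ and $i$, list the pairs of $\m$ that have exactly one entry in
$\{i,i+1\}$. Order them by decreasing value of the other entry, and in case
of a tie put $i$ before $i+1$. The entries in $\{i,i+1\}$ then form a word.
The bracket rule for this word defines $\eps_i(\m)$, $\te_i\m$ and
$\tf_i\m$.

\begin{proposition}\label{prop:dictionary}
We have $\te_iL(\m)=L(\te_i\m)$ and $\tf_iL(\m)=L(\tf_i\m)$. The map
$\pi\mapsto T(\pi)$ is a bijection from the irreducible representations of
$G_n$ onto the families of tableaux with $N$ boxes whose columns all have
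even length.
\end{proposition}

\begin{proof}
Tensoring an induced representation with $V$ or $V^*$ shows that $E_i$ and
$F_i$ act on $\mathcal R$ as derivations. On the variables, $E=E_i$
replaces an index $i+1$ by $i$, and $F_i$ does the reverse, with the
convention $x_{aa}=0$.

Define $B(\m)$ from $x^\m$ by replacing each matched product
$x_{a,i+1}x_{b,i}$, where $a>b$, by the minor
$x_{a,i+1}x_{b,i}-x_{a,i}x_{b,i+1}$. Then $B(\m)$ has the triangular form
\eqref{eq:triangular}, and $E$ kills the minors. Let $r=\eps_i(\m)$. Then
$EB(\m)$ is a sum of $r$ terms. If $r>0$, one of them is $B(\te_i\m)$. The
difference of any two contains one more minor and only $r-2$ unmatched
letters $i+1$. Hence
\[
 EB(\m)\equiv rB(\te_i\m)\pmod{\ker E^{r-1}}.
\]
The basis $[L(\m)]$ satisfies the same congruences for the categorical
$\eps_i$ and $\te_i$.

It follows that, in either basis, $\ker E^r$ is spanned by the elements
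with $\eps_i<r$. Comparing leading monomials shows that the two functions
$\eps_i$ agree. Next consider
\[
 E:\ker E^{r+1}/\ker E^r\longrightarrow\ker E^r/\ker E^{r-1}
\]
on a fixed multiset of letters. In either basis its matrix is $r$ times the
partial permutation matrix of $\te_i$. The changes of basis are triangular,
so the two matrices are equal, by uniqueness in the Bruhat decomposition.
This proves the first assertion. (The argument is of the ``perfect basis''
type of \cite{BeK}.)

For the second assertion, fix in each coset a number $c$ not exceeding any
of the letters, and use only the operators with $i\ge c$. On these letters
$\mathcal R$ is a tensor product, over the cosets, of rings
$\Sym(\Lambda^2\C^\infty)$. This ring is the multiplicity-free sum of the
Schur modules with even columns. So, for given letters, the number of $\pi$
killed by all the $E_i$ is $1$ if the multiplicities of $c,c+1,\dots$ form
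a partition with even columns in each coset, and is $0$ otherwise. The
tableau of such a $\pi$ has its $r$-th row filled with $c+r-1$. Every
representation and every tableau can be brought to this form by the
$\te_i$. Lemma~\ref{lem:crystal} now gives the bijection.
\end{proof}

Thus, to find $T(L(\m))$, one applies the $\te_i$ with $i\ge c$ as long as
possible, passes to the tableau with constant rows, and undoes the
operators. At regular integral infinitesimal character, an insertion
algorithm for the annihilator is due to Garfinkle \cite{Garfinkle}.

\section{Stably even words and elementary moves}\label{sec:words}

\subsection{The multisegment of a word}

Let $c_w(j,l)$ be the number of segments of $\z(w)$ that contain $[j,l]$.
The multiplicity of $[j,l]$ in $\z(w)$ is
\begin{equation}\label{eq:mult}
 c_w(j,l)+c_w(j-1,l+1)-c_w(j-1,l)-c_w(j,l+1).
\end{equation}

\begin{lemma}\label{lem:counts}
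\begin{enumerate}[label=\textup{(\roman*)}]
\item Exactly $\eps_l(w)$ segments of $\z(w)$ begin at $l+1$, and exactly
$\varphi_l(w)$ end at $l$.
\item $c_w(j,l)$ is the number of letters $l$ in
$\te_{l-1}^{\max}\cdots\te_j^{\max}w$. In particular, it depends only on
the subword of letters in $[j,l]$.
\item Let $0\le d\le|w|$. Delete $d$ letters of $w$, and add to each
remaining letter the number of deleted letters to its left. The least
possible number of letters $l$ in the result is $c_w(l-d,l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A letter $l+1$ extends a segment exactly when a letter $l$ on its right is
still unmatched. This gives (i).

Segments beginning at or before $j$ have priority over the others. So, for
$l\ge j$, a letter $l+1$ joins such a segment exactly when it is matched
after the letters $l$ outside these segments are removed. By induction on
$l$, the letters $l$ that are not lowered in (ii) are those placed in such
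segments. This proves (ii).

Part (iii) is clear if $d=0$ or $d=|w|$. Otherwise write $w=xw'$, with $x$
a letter. Definition~\ref{def:even} gives
\[
 c_w(l-d,l)=\min\bigl(c_{w'}(l-d,l)+\delta_{x,l},\ c_{w'}(l-d,l-1)\bigr).
\]
The minimum in (iii) satisfies the same recursion, according as $x$ is kept
or deleted.
\end{proof}

Write $\Delta^-$ for the segment $\Delta$ with its last element removed.
Empty segments are discarded.

\begin{lemma}\label{lem:shorten}
Suppose $\tf_lw\ne0$, and let $\Delta$ be the shortest segment of $\z(w)$
ending at $l$. The segments of $\z(\tf_lw)$ that begin at or before $l$ are
those of $\z(w)$, with $\Delta$ replaced by $\Delta^-$.
\end{lemma}

\begin{proof}
Let $x$ be the letter that is changed. We prove the assertion for all
suffixes containing $x$, by induction on their length. Segments beginning
after $l$ have lower priority and can be ignored.

No segment ends at $l$ just before $x$ is read, because $x$ is the
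rightmost unmatched $l$. So in $w$ the letter $x$ produces the only segment
ending at $l$, while in $\tf_lw$ it begins a new segment $\{l+1\}$. This
starts the induction.

A later letter $l+1$ finds at least two segments ending at $l$ in $w$,
since $x$ stays unmatched. It therefore extends the same segment on both
sides. A later letter $l$ extends, in $w$, the longest segment $A$ ending
at $l-1$, which may be empty. In $\tf_lw$ it extends the longer of $A$ and
$\Delta^-$. The assertion persists, with the shorter of $A\cup\{l\}$ and
$\Delta$ as the new $\Delta$. All other letters act in the same way on both
sides.
\end{proof}

\subsection{Raising a domino}

Suppose that two letters are added to an even multisegment. The result is
even exactly when the second letter extends the segment produced by the
first. Thus a stably even word is a concatenation of \emph{dominoes}
$(l+1,l)$, and the two letters of each domino go to the same segment.

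\begin{proposition}[Elementary move]\label{prop:move}
Let $w$ be stably even, with $\varphi_{i+1}(w)>0$ and $\eps_{i+1}(w)=0$.
Let $\Delta$ be the shortest segment of $\z(w)$ ending at $i+1$. Then
$w'=\tf_i\tf_{i+1}w$ is nonzero, and the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w'$ is stably even;
\item $\z(w')$ is even;
\item $\Delta$ begins after every segment of $\z(w)$ that ends at $i$.
\end{enumerate}
If they hold and $\eps_{i+2}(w)=0$, then
$\z(w')=\z(w)-\Delta+\Delta^{--}+[i+1,i+2]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:shorten}, the odd segment $\Delta^-$ occurs in
$\z(\tf_{i+1}w)$. It ends at $i$, so $w'\ne0$. If (c) fails, some even
segment ending at $i$ is shorter than $\Delta^-$. Then $\Delta^-$ survives
in $\z(w')$, by the same lemma. Hence
(a)$\Rightarrow$(b)$\Rightarrow$(c).

Assume (c). The letter changed by $\tf_{i+1}$ is unmatched, so it belongs
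to a domino $x=(i+1,i)$. Let $s$ run over the suffixes of $w$ of even
length that contain $x$. Let $\Delta_s$ be the shortest segment of $\z(s)$
ending at $i+1$.

\emph{Step 1: condition \textup{(c)} holds for every $s$.}
Otherwise some segment $A$ of $\z(s)$ ends at $i$ and begins after all
segments ending at $i+1$. We check that this remains true when the next
domino is read, which will contradict (c). A domino $(i+1,i)$ appends its
letter $i+1$ to a longest segment ending at $i$. That segment is odd, so it
begins before $A$. A domino $(i+2,i+1)$ cannot extend $A$, because its
letter $i+2$ would then go to a longer segment. Other dominoes neither
change $A$ nor produce a segment ending at $i+1$.

\emph{Step 2: $\tf_i$ changes the letter $i$ of $x$.}
Let $s_0$ be the suffix that starts with $x$. Exactly one segment of
$\z(s_0)$ ends at $i+1$. Before receiving its last letter, it was a longest
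segment ending at $i$. By Step~1, no segment of $\z(s_0)$ ends at $i$. So
every letter $i$ to the right of $x$ is matched to the right of $x$.

Suppose the letter $i$ of $x$ were matched in $\tf_{i+1}w$. Its partner
would lie in a domino $(i+2,i+1)$. For the suffix $s$ starting with that
domino we would have $\varphi_i(\tf_{i+1}s)=0$. This is impossible, because
$\Delta_s^-$ occurs in $\z(\tf_{i+1}s)$. Hence $w'$ arises from $w$ by
replacing $x$ with $(i+2,i+1)$, and the suffix of $w'$ corresponding to $s$
is $s'=\tf_i\tf_{i+1}s$.

\emph{Step 3: $\z(s')$ is even.}
Apply Lemma~\ref{lem:shorten} twice and use Step~1. The segments of
$\z(s')$ that begin at or before $i$ are those of $\z(s)$, with $\Delta_s$
replaced by $\Delta_s^{--}$. The segments that begin at or after $i+4$, or
in another coset, are unchanged, by \eqref{eq:mult} and
Lemma~\ref{lem:counts}(ii). None begins at $i+2$, because Step~2 gives
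$\eps_{i+1}(s')=\eps_{i+1}(s)=0$.

The remaining segments begin at $i+1$ or $i+3$. Their letters are those of
the corresponding segments of $\z(s)$, together with $i+1$ and $i+2$. So,
for each $t\ge0$, the letters $i+1+2t$ and $i+2+2t$ occur equally often in
them. None of these segments begins at $i+2+2t$, and hence none ends at
$i+1+2t$. They are therefore even, which proves (a).

If $\eps_{i+2}(w)=0$, then also $\eps_{i+2}(w')=0$. The remaining segments
then all begin at $i+1$ and are determined by their letters. This gives the
last assertion.
\end{proof}

\begin{corollary}[Regularization]\label{cor:regularize}
Let $w_0$ be a stably even word with letters in one coset. There are stably
even words $w_1,\dots,w_r$ such that $w_r$ has distinct letters and, for
each $t$, we have $w_{t+1}=\tf_i\tf_{i+1}w_t$ for some $i$ with
$\eps_{i+1}(w_t)=0$.
\end{corollary}

\begin{proof}
Let $w_0$ have $n$ dominoes and largest letter $b$. We produce the segments
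$[b+10j,b+10j+1]$ for $j=n,n-1,\dots,1$ in turn. Among the segments not yet
in place, choose one that begins last. Call it $\Delta$, and let $i+1$ be
its end. Then $\eps_{i+1}=\eps_{i+2}=0$. Condition (c) holds, since two
even segments ending at $i$ and $i+1$ cannot begin at the same point.
Proposition~\ref{prop:move} splits off the segment $[i+1,i+2]$, which now
begins last among those not in place. Repeating the move carries it to its
place.
\end{proof}

\section{Existence of periods at regular infinitesimal character}
\label{sec:existence}

\begin{theorem}\label{thm:regular}
Let $l_1,\dots,l_n$ lie in one coset, and suppose that the $N$ numbers
$l_j,l_j+1$ are distinct. The number of irreducible
$H_{p,q}$-distinguished representations with these letters is at least the
number of involutions in $S_n$ with at most $\min(p,q)$ transpositions.
\end{theorem}

Write $H=H_{p,q}$ and $V=\HH^p\oplus\HH^q$. The complexifications $K_\C$
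and $H_\C$ preserve symplectic forms $\omega_+\oplus\omega_-$ and
$\omega_+\oplus(-\omega_-)$. The element of $\GL(V)$ that is $1$ on $\HH^p$
and $\sqrt{-1}$ on $\HH^q$ exchanges these forms. Conjugation by it
exchanges $K_\C$ and $H_\C$ and preserves infinitesimal characters. It is
therefore enough to construct simple $(\g,H_\C)$-modules with a form
invariant under $\mathfrak k=\operatorname{Lie}K_\C$.

\subsection{Orbits and their resolutions}

Let $\cP$ be the variety of flags $V_2\subset V_4\subset\dots\subset V_N=V$
with $\dim V_{2a}=2a$. We give it the real structure defined by $G_n$. Then
$\cP(\R)$ is the manifold of quaternionic flags. It is simply connected,
and $K$ acts transitively on it.

Let $\sigma\in S_n$ be an involution with $k\le\min(p,q)$ transpositions.
Choose a basis $e_1,\dots,e_n$ of $\HH^n$ in which the form of $H$
satisfies $\langle e_a,e_b\rangle=\pm\delta_{b,\sigma(a)}$. Let
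$x_\sigma\in\cP(\R)$ be the flag of this basis, and put
$Q_\sigma=H_\C x_\sigma$. The ranks of the form on $V_{2a}\times V_{2b}$
determine $\sigma$, so these orbits are distinct.

\begin{lemma}\label{lem:resolution}
There is an $H_\C$-equivariant projective resolution
$f:Z\to\overline{Q_\sigma}$, defined over $\R$, such that $Z(\R)$ is simply
connected.
\end{lemma}

\begin{proof}
We use a construction of Bott--Samelson type, with descending induction on
the length of $\sigma$.

Suppose first that $\sigma(a)<\sigma(a+1)$ only when $a$ and $a+1$ are both
fixed. Then $\sigma(a)-a$ is weakly decreasing, and
$\sigma=(1,n)(2,n-1)\cdots(k,n+1-k)$. Let $Z$ be the variety of flags with
$V_{2k}$ isotropic and $V_{N-2a}=V_{2a}^\perp$ for $a\le k$. It is smooth
and irreducible. The orbit $Q_\sigma$ is the open subset where the induced
flag of $V_{2k}^\perp/V_{2k}$ is nondegenerate. The manifold $Z(\R)$ is a
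bundle of quaternionic flag manifolds over
\[
 \bigl(\Sp(p)\times\Sp(q)\bigr)\big/
 \bigl(\Sp(1)^k\times\Sp(p-k)\times\Sp(q-k)\bigr),
\]
so it is simply connected.

Otherwise there are indices $a\ne b$ with $\sigma(a)\le b<\sigma(a+1)$.
Interchanging $e_a$ and $e_{a+1}$ gives a flag $x_{\sigma'}$, where
$\sigma'$ is a conjugate of $\sigma$ of greater length. Let $\cP\to\cP_a$
be the map that forgets $V_{2a}$. The two flags have the same image $y$,
and $V_{2b}$ is part of $y$. The $2a$-dimensional member of $x_{\sigma'}$
is
\[
 V_{2a-2}+(V_{2a+2}\cap V_{2b}^\perp).
\]
Hence the stabilizer of $y$ fixes $x_{\sigma'}$, and $Q_{\sigma'}$ maps
isomorphically onto $H_\C y$.

For $h\in\HH$, let $A_h$ send $e_a$ to $e_{a+1}h$ and kill the other basis
vectors. Its adjoint sends $e_{\sigma(a+1)}$ into $e_{\sigma(a)}\HH$ and
kills the others, so it preserves $x_\sigma$. The elements
$A_h-A_h^*\in\operatorname{Lie}H$ therefore preserve $y$ and span the
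tangent space of the fiber at $x_\sigma$. Thus $Q_\sigma$ is open in the
preimage of $H_\C y$.

If $Z'$ is a resolution for $\sigma'$, then $Z=Z'\times_{\cP_a}\cP$ is one
for $\sigma$. Its real locus is a bundle over $Z'(\R)$ with fiber
$\mathbb P^1(\HH)=S^4$.
\end{proof}

\subsection{Existence of the symplectic period}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Fix $\sigma$, and put $Q=Q_\sigma$, $e=\dim Q$ and $d=\dim\cP$. Let $\cM$
be the simple $H_\C$-equivariant $\mathcal D_\cP$-module attached to the
trivial local system on $Q$.

\emph{Step 1: a hyperfunction solution of $\cM$.}
An orientation of $Z(\R)$ gives a Gysin morphism $\C_{Z(\R)}\to\C_Z[e]$. By
the decomposition theorem \cite{BBD}, $\IC(\overline Q)$ is a direct
summand of $Rf_*\C_Z[e]$. We obtain a morphism
\[
 \C_{\cP(\R)}\longrightarrow Rf_*\C_{Z(\R)}\longrightarrow Rf_*\C_Z[e]
 \longrightarrow\IC(\overline Q).
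\]
Since $f$ is an isomorphism over $Q$, near $x_\sigma$ this is the Gysin
class of $Q(\R)$ in $Q$. In particular it is nonzero.

The sheaf of hyperfunctions on the oriented manifold $\cP(\R)$ is
$\mathcal B=R\Gamma_{\cP(\R)}(\mathcal O_\cP)[d]$
\cite[Chapter~XI]{KS}. The Riemann--Hilbert correspondence gives
$R\mathcal Hom_{\mathcal D}(\cM,\mathcal O_\cP)[d]=\IC(\overline Q)$, in
the analytic topology. Hence
\[
 \Hom_{\mathcal D}(\cM,\mathcal B)
 =\Hom\bigl(\C_{\cP(\R)},\IC(\overline Q)\bigr)\ne0.
\]
Choose a nonzero map $\cM\to\mathcal B$.

\emph{Step 2: the module.}
After a twist, the given letters are those of an algebraic representation
$Y$ of $\GL(V)$ with highest weight of the form
$(\mu_1,\mu_1,\dots,\mu_n,\mu_n)$. Write $Y=\Gamma(\cP,\cL)$ for a line
bundle $\cL$. By Beilinson--Bernstein localization \cite{BB}, the
$(\g,H_\C)$-module $X_\sigma=\Gamma(\cP,\cM\otimes\cL)$ is simple, has the
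given letters, and generates $\cM\otimes\cL$. Different orbits give
non-isomorphic modules. Step~1 gives a nonzero $\g$-map from $X_\sigma$ to
the hyperfunction sections of $\cL$ on $\cP(\R)$.

\emph{Step 3: the invariant form.}
Let $I$ be the module of $K$-finite $\cL^{-1}$-valued densities on
$\cP(\R)$. It is dense in the analytic densities, so we get a nonzero
$\g$-invariant pairing $X_\sigma\times I\to\C$. The module $I$ is the
standard module with Langlands quotient $Y^*$. It has a $K$-fixed vector
$v_0$, unique up to a scalar. Since $Y^*$ also has a $K$-fixed vector,
$v_0$ lies outside the unique maximal submodule and generates $I$. Pairing
with $v_0$ is therefore a nonzero $\mathfrak k$-invariant form on
$X_\sigma$.
\end{proof}

\section{The converse theorem: parity and descent}\label{sec:converse}

\subsection{Quantum minors}

Choose the basis of $V$ so that $\h$ is defined by the standard symplectic
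matrix with $2\times2$ diagonal blocks. Let $W=\C^N$ be an auxiliary space
with the same symplectic form $\beta$, extended to each $\Lambda^kW$. Put
$t_{ab}(u)=e_{ab}+(u+\frac{N-1}2)\delta_{ab}$. The quantum minors
\[
 \sum_{\tau\in S_k}\operatorname{sgn}(\tau)\,
 t_{a_{\tau(1)}b_1}(u)\,t_{a_{\tau(2)}b_2}(u-1)\cdots
 t_{a_{\tau(k)}b_k}(u-k+1)
\]
are the entries of a matrix $M_k(u)\in\End(\Lambda^kW)\otimes U(\g)[u]$,
with $M_0=1$. We use two standard facts \cite[Chapter~1]{Molev}.

First, $M_k(u)$ is invariant under $\GL_N$, acting on $U(\g)$ by
conjugation and on $W$ by the inverse transpose. In particular, the entries
of each Taylor coefficient span an $\operatorname{ad}\g$-stable subspace.
Second, there are the Laplace expansions
\begin{align*}
 \iota\circ M_k(u)&=\bigl(M_{k-1}(u-1)\otimes M_1(u)\bigr)\circ\iota,\\
 M_{k+1}(u)\circ\mu&=\mu\circ\bigl(M_1(u)\otimes M_k(u-1)\bigr).
\end{align*}
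Here $\iota:\Lambda^kW\to\Lambda^{k-1}W\otimes W$ is the coproduct,
$\mu:W\otimes\Lambda^kW\to\Lambda^{k+1}W$ is the product, and entries are
multiplied in the order written. With $\psi=(1\otimes\mu)(\iota\otimes1)$
they give
\begin{equation}\label{eq:plucker}
 \psi\circ\bigl(M_k(u)\otimes M_k(u-1)\bigr)
 =\bigl(M_{k-1}(u-1)\otimes M_{k+1}(u)\bigr)\circ\psi.
\end{equation}

\begin{lemma}[Orders of vanishing]\label{lem:orders}
Let $X$ be a simple $\g$-module and $w=w(X)$. For $0\le d\le N$, the matrix
$M_{N-d}(u)$, acting on $X$, vanishes at $u=-l$ to order exactly
$c_w(l-d,l)$.
\end{lemma}

\begin{proof}
We may assume that $X=S(w)$, with highest weight vector $v$. Let
$A\subset U(\g)$ be $\operatorname{ad}$-stable. Then
$AX=U(\mathfrak n^-)Av$ is a submodule. It is zero if and only if no
element of $Av$ has a component along $v$.

Non-principal minors have nonzero weight, so they give no such component.
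The principal minor with indices $a_1<\dots<a_{N-d}$ acts on $v$ by
\[
 \prod_s(u+w_{a_s}+a_s-s).
\]
The number $a_s-s$ counts the omitted indices before $a_s$. Now apply
Lemma~\ref{lem:counts}(iii).
\end{proof}

\begin{lemma}[Odd minors]\label{lem:odd}
If $k$ is odd and $\alpha\in\Lambda^kW$ is decomposable, then
$\beta(\alpha,M_k(u)\alpha)\in\h U(\g)[u]$.
\end{lemma}

\begin{proof}
A generic $k$-dimensional subspace lies in a nondegenerate subspace of
dimension $k+1$. By density and $\Sp_N$-equivariance, we may assume that
$\alpha\in\Lambda^kW'$, where $W'$ is spanned by the first $k+1$ basis
vectors. Our element then lies in $U(\mathfrak{gl}_{k+1})[u]$. Since
$\Lambda^kW'\simeq W'$, each of its coefficients defines an
$\Sp_{k+1}$-map
\[
 \Sym^2W'\longrightarrow
 U(\mathfrak{gl}_{k+1})/\mathfrak{sp}_{k+1}U(\mathfrak{gl}_{k+1})
 \simeq\Sym(\Lambda^2W').
\]
Such a map amounts to an equivariant polynomial map
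$\Lambda^2W'\to\Sym^2W'$. A generic point of $\Lambda^2W'$ is fixed by a
conjugate of $\SL_2^{(k+1)/2}$, and this group fixes no nonzero vector of
$\Sym^2W'$. So the map is zero.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $\Phi\in(\Lambda^kW)^{\otimes3}$, regarded through $\beta$ as a
trilinear form. Suppose that $(\psi\otimes1)\Phi=0$, and that
$\Phi(\alpha,\alpha',\alpha)=0$ for all $\alpha'$ and all decomposable
$\alpha$. Then $\Phi=0$.
\end{lemma}

\begin{proof}
Regard $\Phi$ as a vector of weight zero for $\SU(3)$ in
$\Lambda(W\otimes\C^3)$. Let $U_{ab}\simeq\SU(2)$ act on the coordinates
$a,b$. Up to sign, $\psi\otimes1$ is a root vector of $U_{12}$. So the
first hypothesis says that $\Phi$ is fixed by $U_{12}$.

By skew Howe duality, the $\SU(2)$-invariants in
$\Lambda^kW\otimes\Lambda^kW$ form the Cartan component, which is spanned
by the squares of decomposable vectors. So the second hypothesis says that
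the average of $\Phi$ over $U_{13}$ is zero.

We may now work in one irreducible representation of $\SU(3)$. It has a
$U_{12}$-fixed vector of weight zero only if it occurs in the functions on
$\mathbb P^2(\C)$. It is then the space of harmonic polynomials on $\C^3$
of some bidegree $(r,r)$, and the vector has the form
\[
 h=\sum_{j=0}^rc_j|z_3|^{2j}(|z_1|^2+|z_2|^2)^{r-j}.
\]
Harmonicity means $(j+1)^2c_{j+1}=-(r-j)(r-j+1)c_j$. Averaging over
$U_{13}$ preserves the value $h(0,1,0)=c_0$. Hence $c_0=0$, and so $h=0$.
\end{proof}

\subsection{The parity theorem}

\begin{theorem}[Parity]\label{thm:parity}
If a simple $\g$-module $X$ has a nonzero $\h$-invariant linear form, then
$\z(w(X))$ is even.
\end{theorem}

\begin{proof}
Let $\ell$ be the form and put $w=w(X)$. Suppose that $\z(w)$ contains a
segment $[l-d+1,l]$ with $d$ odd. Then $k=N-d$ is odd. Let $C$ and $C'$ be
the leading Taylor coefficients at $u=-l$ of $M_k(u)$ and $M_k(u-1)$,
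acting on $X$.

By Lemma~\ref{lem:orders}, $\psi\circ(C\otimes C')$ is the coefficient of
the left side of \eqref{eq:plucker} in degree
\[
 c_w(l-d,l)+c_w(l-d+1,l+1).
\]
The right side vanishes to order at least
\[
 c_w(l-d,l+1)+c_w(l-d+1,l).
\]
By \eqref{eq:mult}, the second number is larger than the first. Hence
$\psi\circ(C\otimes C')=0$.

Fix $v\in X$ and $\gamma'\in\Lambda^kW$, and put
\[
 \Phi(\alpha,\alpha',\gamma)
 =\ell\bigl(\beta(\alpha,C\gamma)\,\beta(\alpha',C'\gamma')\,v\bigr).
\]
We have just shown that $(\psi\otimes1)\Phi=0$. Lemma~\ref{lem:odd} gives
the other hypothesis of Lemma~\ref{lem:tensor}, so $\Phi=0$.

Let $A$ and $A'$ be the spans of the entries of $C$ and $C'$. We have
proved that $\ell(AA'X)=0$. These spans are nonzero and
$\operatorname{ad}$-stable, and $X$ is simple. Hence $AX=A'X=X$, and so
$\ell=0$. This is a contradiction.
\end{proof}

\subsection{Induction and the converse}

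\begin{theorem}[General converse]\label{thm:converse}
Let $X\in\mathcal C$ be simple with $\Hom_\h(X,\C)\ne0$. Then $w(X)$ is
stably even, and all columns of $T(X)$ have even length.
\end{theorem}

\begin{proof}
Put $w=w(X)$. In each coset fix a number $c$ not exceeding any letter. We
use induction on the sum, over all letters $l$, of $l-c$.

Suppose that $\eps_i(w)=0$ for all $i\ge c$ in every coset. Then each
column of $T(X)$ is of the form $c,c+1,\dots$, and the columns are the
segments of $\z(w)$. They are even by Theorem~\ref{thm:parity}. For a
suffix $s$ of even length, $\z(s)$ consists of whole columns and an even
initial part of one more. So $w$ is stably even.

Otherwise choose, in some coset, the largest $i\ge c$ with $\eps_i(w)>0$.
Then $\eps_{i+1}(w)=0$. The operator $\te_i$ removes one letter $i+1$, so
$\eps_{i+1}(\te_iw)\le1$. By Lemmas~\ref{lem:crystal} and
\ref{lem:descent}, the word $w_0=\te_{i+1}\te_iw$ is nonzero and belongs to
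a simple module with an invariant form. By induction $w_0$ is stably even,
and the common shape of the two tableaux has even columns.

Now $\eps_{i+1}(w_0)=0$ and $w=\tf_i\tf_{i+1}w_0$. The multisegment $\z(w)$
is even by Theorem~\ref{thm:parity}. Proposition~\ref{prop:move} shows that
$w$ is stably even.
\end{proof}

\section{The classification}\label{sec:classification}

\subsection{The admissible dual}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i)$\Rightarrow$(ii) is trivial, and
(ii)$\Rightarrow$(iii) is Theorem~\ref{thm:converse}. Assume (iii).

\emph{Step 1: distinct letters in one coset.}
The letters split in a unique way into pairs $\{l_j,l_j+1\}$. Consider the
representations with these letters whose word is stably even. Their
tableaux have even columns, so they are tiled by vertical dominoes carrying
these pairs. Contracting the dominoes gives a standard tableau with $n$
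boxes. By Proposition~\ref{prop:dictionary}, this tableau determines the
representation.

Hence the number of these representations is at most the number of standard
tableaux with $n$ boxes, which is the number of involutions in $S_n$. By
Theorems~\ref{thm:regular} and \ref{thm:converse}, at least that many of
them are $H_n$-distinguished. So all of them are.

\emph{Step 2: arbitrary letters in one coset.}
Apply Corollary~\ref{cor:regularize} to $w_0=w(\pi)$. The same operators,
applied to $\pi_0=\pi$, give representations $\pi_t$ with $w(\pi_t)=w_t$.
The last of them is $H_n$-distinguished by Step~1. At each stage,
\[
 \eps_{i+1}(\te_i\pi_{t+1})=\eps_{i+1}(\tf_{i+1}\pi_t)=1.
\]
So Lemma~\ref{lem:descent} carries the period from $\pi_{t+1}$ to $\pi_t$,
and finally to $\pi$.

\emph{Step 3: several cosets.}
By Lemma~\ref{lem:products}(ii), $\pi$ is a product of representations
$L(\m_j)$, one for each coset. By Proposition~\ref{prop:dictionary}, their
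tableaux are the members of $T(\pi)$. Each has a stably even word, so
Step~2 applies to it. Since $H_{p,q}$ and $H_{q,p}$ are conjugate, we may
give the factors of odd rank the signatures $p_j-q_j=1$ and $-1$
alternately. Lemma~\ref{lem:products}(iii) then shows that $\pi$ is
$H_n$-distinguished.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
As a $\g$-module, $\pi'$ is a finite sum of simple modules with the same
annihilator, and one of them has an invariant form. By
Theorem~\ref{thm:converse}, its tableau has even columns and a stably even
word. Apply Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Speh representations}

Write $\z(\pi)$ for $\z(w(\pi))$.

\begin{lemma}\label{lem:additive}
If $\pi=\pi_1\times\pi_2$ is irreducible, then
$\z(\pi)=\z(\pi_1)+\z(\pi_2)$.
\end{lemma}

\begin{proof}
The last nonzero element $E_l^r[\pi]$ is a multiple of
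$[\te_l^{\max}\pi]$. Since $E_l$ is a derivation of the domain
$\mathcal R$, this class is proportional to
$[\te_l^{\max}\pi_1][\te_l^{\max}\pi_2]$. Iterate and count letters. By
Lemma~\ref{lem:counts}(ii) the numbers $c(j,l)$ are additive, and
\eqref{eq:mult} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:speh}
We have $\z(u(a,b;k))=[a,a+k-1]+[b,b+k-1]$. If $k$ is even, then
$u(a,b;k)$ is $H_k$-distinguished.
\end{lemma}

\begin{proof}
Let $\m(a,b)=\sum_{s=0}^{k-1}(a+s,b+s)$. For each $l$, the word that
defines $\te_l\m(a,b)$ is a subword of $(l+1,l,l+1,l)$. It has an unmatched
letter $l+1$ exactly when $l+1$ is $a$ or $b$, and then only one. So $\z$
has two segments, beginning at $a$ and $b$.

By the same rule, the operators $\te_{a-1}^{\max},\te_a^{\max},\dots$ lower
the first entries $a,a+1,\dots,a+k-1$ in turn, and nothing else. They lead
to $\m(a-1,b)$. By Lemma~\ref{lem:counts}(ii), the lowered letters form the
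segment that begins at $a$. This proves the formula.

Let $k$ be even. The word is a union of two strictly decreasing subwords,
so the tableau has at most two columns. Iterating the lowering shows that
its shape is that of $\m(b+1,b)$, which has only $k+1$ different letters.
The columns are even, so both have length $k$. The smallest letter $b$ lies
in the first column and begins a segment. Hence the second column forms a
single segment, which must be $[a,a+k-1]$. The word is therefore
\[
 (b+k-1,\dots,b,\ a+k-1,\dots,a).
\]
It is stably even, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Arbitrary signature}

We use Delorme's embedding theorem \cite{Delorme}, which for our pair reads
as follows. An irreducible $H_{p,q}$-distinguished representation embeds in
a product
\[
 \nu^{s_1}\delta_1\times\dots\times\nu^{s_t}\delta_t,
 \qquad s_1\le\dots\le s_t\ \text{real},
\]
where $\delta_j$ is a unitary discrete series representation, modulo the
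center, of $G_{p_j+q_j}/H_{p_j,q_j}$, and $\sum p_j=p$, $\sum q_j=q$.

By the rank condition of \cite{OM}, such discrete series exist only if
$p_j+q_j-1=\min(p_j,q_j)$. So either $\delta_j$ is a character of
$\HH^\times$, or $(p_j,q_j)=(1,1)$. In the second case the space is, modulo
the center, five-dimensional de Sitter space. Its discrete series have
letters $a,a-1,b,b-1$ with $a-b\in\Z_{>0}$ \cite{Strichartz}. Such a
representation is
\begin{equation}\label{eq:block}
 L\bigl((a,b)+(a-1,b-1)\bigr).
\end{equation}
Indeed, other parameters with these letters occur only if $a-b\ge2$. They
give a finite-dimensional representation and
$\rho(a,b-1)\times\rho(a-1,b)$. The first is not square-integrable, and the
second is excluded by Lemma~\ref{lem:additive} and
Theorem~\ref{thm:parity}.

\begin{proof}[Proof of Theorem~\ref{thm:signature}]
(i) The conclusion is invariant under passage to the contragredient. So we
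may assume that $L(\m)$ is a quotient of a product
$\nu^{s_1}\delta_1\times\dots\times\nu^{s_t}\delta_t$ as above, now with
$s_1\ge\dots\ge s_t$. At most $\min(p,q)$ factors have the form
\eqref{eq:block}, and the others are characters of $\HH^\times$.

Products of irreducible unitary representations are irreducible \cite{BR}.
We may therefore put equal factors next to each other. The product of $r$
copies of \eqref{eq:block} is irreducible, so it is a quotient of
$\rho(a,b)^{\times r}\times\rho(a-1,b-1)^{\times r}$. After these
substitutions, $L(\m)$ is a quotient of a product of representations of
$\HH^\times$.

Suppose that in this product $\rho(a,b)$ precedes a factor $\rho(a',b')$ of
larger exponent. The exponents differ by at most $1$. By
Lemma~\ref{lem:products}(i), the two factors commute unless
$(a',b')=(a+1,b+1)$. In that case they would come from equal factors
\eqref{eq:block}, which our grouping excludes. So the product is isomorphic
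to a standard module, and $\m$ is the sum of the parameters of the
$\nu^{s_j}\delta_j$. This proves (i).

(ii) Suppose first that the letters lie in one coset. They split uniquely
into $n$ pairs $\{l_j,l_j+1\}$. The parameters of Speh type with these
letters and $k$ blocks correspond to the involutions in $S_n$ with $k$
transpositions. By (i) and Theorem~\ref{thm:regular}, all those with
$k\le\min(p,q)$ are distinguished.

In general, write $\m=\sum\m_j$ by cosets, where $\m_j$ has $n_j$ pairs and
$k_j$ blocks. Since $\sum k_j\le p\le n-\sum k_j$, we can write
$p=\sum p_j$ with $k_j\le p_j\le n_j-k_j$. Now apply
Lemma~\ref{lem:products}(ii) and (iii).

(iii) Let $\pi$ be distinguished. Theorem~\ref{thm:parity} and
Lemmas~\ref{lem:additive} and \ref{lem:speh} show that every $k_j$ is even.
The parameter of $\pi$ has exactly $\sum k_j$ pairs with $a-b\ge2$, so (i)
gives the inequality.

Conversely, $u(a_j,b_j;k_j)$ is distinguished for the signature
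$(k_j/2,k_j/2)$, by Lemma~\ref{lem:speh}. A character is distinguished for
every signature. The inequality allows us to choose signatures for the
$\chi_j$ so that the total is $(p,q)$. Lemma~\ref{lem:products}(iii)
completes the proof.
\end{proof}

\end{document}
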